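\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\Aff}{\operatorname{Aff}^{+}(\R)}
\newcommand{\Qlin}{Q^{\mathrm{lin}}}
\newcommand{\Xv}{X_{\mathrm{vol}}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
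\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Divided differences and curves in Radko surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Ait Mohamed and Mayrand on the
shifted Lagrangian geometry of curves in Radko surfaces. The Lagrangian
subgroupoid of a curve is cut out by one cocycle on the symplectic groupoid, a
divided difference of a defining function of the curve. The same cocycle decides
when two such subgroupoids have a clean homotopy fibre product. No local model of
the groupoid is needed, and both results extend to arbitrary curves and arbitrary
source-connected symplectic integrations. For the homotopy Poisson algebra of a
curve, we obtain the abstract linearization by straightening commuting
coderivations, and the geometric linearization by a single integral.
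\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two objects are attached to a coisotropic submanifold $N$ of a Poisson manifold.
One is a Lagrangian subgroupoid integrating the conormal bundle $TN^\circ$
\cite{Cat}, which in general is only immersed \cite{MM}. The other is the homotopy
Poisson algebra $(\fa,\lambda^\psi)$ of Cattaneo and Felder \cite{CF}, which
depends on a tubular neighbourhood $\psi$. Ait Mohamed and Mayrand \cite{AM}
determined both for curves in Radko surfaces, and summarized their work in four
theorems. In this paper, we reprove all four, keeping their order and terminology.

The first concerns an arbitrary coisotropic submanifold. Its terms are defined in
\S\ref{sec:alg}.

\begin{introtheorem}\label{thm:1}
Let $F\colon(\fa,\lambda^\psi)\to(\fa,\lambda^{\psi'})$ be an
$L_\infty$-isomorphism between the homotopy Poisson algebras defined by two
tubular neighbourhoods of a coisotropic submanifold. Then $F$ is induced by a
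change of tubular neighbourhood precisely when $F_1=\id$ and all Taylor
coefficients of $\log F$ of positive arity are multiderivations.
\end{introtheorem}

For the other three, let $(\Sigma,\sigma)$ be a \emph{Radko surface} \cite{Rad}.
Thus $\Sigma$ is compact and oriented, and $\sigma=f\sigma_0$, where $\sigma_0$ is
a bivector without zeros and $df\neq0$ along the nonempty set $D=f^{-1}(0)$. By a
\emph{curve} we mean a compact embedded one-dimensional submanifold without
boundary. Let $\G$ be a source-connected symplectic groupoid integrating $\sigma$.
The adjoint integration $\G_\Sigma$ is such a groupoid, by Gualtieri and Li
\cite[Theorem 2.15 and Corollary 2.19]{GL}. We will see that the isotropy groups
of $\G$ along $D$ are isomorphic to
\[
\Aff=\{(a,b):a>0,\ b\in\R\},\qquad (a_2,b_2)(a_1,b_1)=(a_2a_1,\,b_1+a_1b_2).
\]
The \emph{translation subgroup} is $\{a=1\}$, and the \emph{dilation subgroups}
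are the conjugates of $\{b=0\}$.

\begin{introtheorem}\label{thm:2}
For every curve $N\subset\Sigma$, there is an embedded source-connected Lagrangian
subgroupoid $\Lc\rightrightarrows N$ of $\G$ with Lie algebroid $TN^\circ$. At
$p\in N\cap D$, the isotropy group $\Lc_p$ is the translation subgroup when
$T_pN=T_pD$, and a dilation subgroup when $T_pN\neq T_pD$.
\end{introtheorem}

\begin{introtheorem}\label{thm:3}
Let $\Lc_1,\Lc_2$ be the subgroupoids of two curves $N_1,N_2$. Their homotopy
fibre product over $\G$ is clean if and only if each $p\in N_1\cap N_2\cap D$
satisfies one of the following conditions:
\begin{enumerate}
\item the component of $D$ through $p$ lies in $N_1\cap N_2$;
\item exactly one of $N_1,N_2$ is tangent to $D$ at $p$.
\end{enumerate}
\end{introtheorem}

In \cite{AM}, these two theorems are proved for $\G=\G_\Sigma$ and for
\emph{admissible} curves, those whose components either lie in $D$ or meet $D$ in
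a finite set. Our arguments use neither restriction.

For the last theorem, let $N$ be a connected curve with $N\cap D$ finite,
possibly empty. The \emph{multiplicity} $m_p\in\{1,2,\dots,\infty\}$ of a contact
$p\in N\cap D$ is the order of vanishing of $f|_N$ at $p$. The contact is
\emph{transverse} if $m_p=1$, and \emph{tangential} otherwise. We write
$(\fa,\lambda_1)$ for the $L_\infty$-algebra obtained by discarding the brackets
of arity at least two, and $\Xv$ for the modular vector field \cite{Wei}. As in
\cite{AM}, $L_\infty$-isomorphisms are purely algebraic.

\begin{introtheorem}\label{thm:4}
Let $N$ be a connected curve with $N\cap D$ finite, and $\psi$ a tubular
neighbourhood of $N$.
\begin{enumerate}
\item There is an $L_\infty$-isomorphism $(\fa,\lambda^\psi)\to(\fa,\lambda_1)$.
The total multiplicity $\sum_pm_p\in\{0,1,\dots,\infty\}$ is a complete invariant
of these algebras up to $L_\infty$-isomorphism.
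\item Some $L_\infty$-isomorphism $(\fa,\lambda^\psi)\to(\fa,\lambda_1)$ is
induced by a change of tubular neighbourhood if and only if every contact is
transverse. In all cases, $\lambda_2^\psi(h,v)=X(h)\,v$ for functions $h$ and
normal sections $v$, where $X$ is a vector field on $N$ which equals $\Xv$ at each
tangential contact.
\end{enumerate}
\end{introtheorem}

The main simplification concerns Theorems \ref{thm:2} and \ref{thm:3}. The proofs
in \cite{AM} build $\G_\Sigma$ by quotients and gluing, construct a subgroupoid
for each kind of contact, check that the pieces fit together, and then examine six
configurations of two curves. We use instead the \emph{divided difference}
\[
b_h=\frac{\ttt^*h-\sss^*h}{\sss^*f},\qquad h\in C^\infty(\Sigma),
\]
which is a smooth cocycle on all of $\G$. If $y$ defines $N$, then $\Lc$ is the
source-connected part of the regular level set $\{b_y=0\}$ over $N$, and cleanness
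comes down to one linear equation in $b_y$. Quotients of this kind are the usual
coordinates on a blown-up pair groupoid \cite{MaMe,GL,DS}, and coordinate
expressions of $b_y$ appear at the individual contacts in \cite[\S4.2]{AM}. What
we add is their use as a global cocycle.

For Theorem \ref{thm:4}, the proof in \cite{AM} relies on Kontsevich's
decomposition theorem \cite{Kon}, and on an infinite sequence of formal coordinate
changes followed by Borel's lemma. We replace each of these by a formula. The
first formula is a coalgebra version of the flow-box theorem for commuting vector
fields; see \cite{Ban2} for a general criterion for homotopy abelianity. The
second is an elementary proof, for curves, of a Lagrangian neighbourhood theorem
known in log symplectic geometry \cite{KL,GZ}. The computations of the brackets
and of their cohomology follow \cite{AM}. For Theorem \ref{thm:1}, we keep the
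outline of \cite{AM}, and the saving is smaller: one induction takes the place of
the two theorems of Voronov quoted there. No result of \cite{AM} is assumed. We do
not revisit its complementary results, such as those on modular periods.

\subsection*{Organization of the paper}
Theorem \ref{thm:1} is proved in \S\ref{sec:alg}. Divided differences are
introduced in \S\ref{sec:gpd}, and give Theorems \ref{thm:2} and \ref{thm:3} in
\S\S\ref{sec:lag} and \ref{sec:clean}. These three sections are independent of
\S\ref{sec:alg}. Theorem \ref{thm:4} is proved in \S\ref{sec:curve}.

\section{Homotopy Poisson algebras and changes of tubular neighbourhood}
\label{sec:alg}

In this section, we set up the derived brackets of a coisotropic submanifold $N$
of a Poisson manifold $(M,\sigma)$ and prove Theorem \ref{thm:1}.

\subsection{Derived brackets}

Let $\nu$ be the normal bundle of $N$, and put $\fa=C^\infty(\wedge^\bullet\nu)$
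and $V=\fa[1]$. A coderivation or a coalgebra endomorphism $Q$ of $S(V)$ is
determined by its \defn{Taylor coefficients} $Q_n\colon S^nV\to V$. Coalgebra
morphisms have degree zero and fix $1$. A map $S^nV\to V$ is a
\defn{multiderivation} if it is a graded derivation of $\fa$ in its last argument.

Let $\hh$ be the graded Lie algebra of multivector fields on the total space of
$\nu$, completed along $N$, in which $k$-vector fields have degree $k-1$. Locally,
we use coordinates $x^\mu$ on $N$, a frame $e_i$ of $\nu$ and the dual fibre
coordinates $y^i$, so that coefficients are formal power series in $y$. Sending
$e_i$ to $\partial_{y^i}$ makes $V$ an abelian subalgebra of $\hh$. Setting $y=0$
and $\partial_{x^\mu}=0$ defines a projection $P\colon\hh\to V$, which respects
wedge products and whose kernel is a Lie subalgebra. Our signs are such that
\begin{equation}\label{eq:signs}
[u,e_i]=-\partial u/\partial y^i,\qquad [u,h]=(-1)^{|u|}\iota_{dh}u
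\quad\text{for } h\in C^\infty(N).
\end{equation}
For $u\in\hh$, define a coderivation $\D_u$ of $S(V)$ by
\[
(\D_u)_n(v_1,\dots,v_n)=P[\cdots[u,v_1],\dots,v_n],\qquad n\ge0.
\]
For $n\ge1$ these are multiderivations, since $[w,\cdot]$ is a derivation for each
$w\in\hh$ and $P$ is multiplicative. If $v\in V$, then $\D_v$ is multiplication by
$v$.

The following identity goes back to Voronov \cite{Vor1,Vor2}; see \cite{Ban,Bor}
for this form and for generalizations. We prove it from the standard recursion
\eqref{eq:rec}, for which see also \cite[\S2]{Ban}.

\begin{lemma}\label{lem:hom}
For all $u,w\in\hh$, one has $[\D_u,\D_w]=\D_{[u,w]}$.
\end{lemma}

\begin{proof}
A coderivation $Q$ takes values in $S^{\ge1}V$, so for $v\in V$,
\begin{equation}\label{eq:rec}
[Q,\D_v]_n(v_1,\dots,v_n)=Q_{n+1}(v,v_1,\dots,v_n).
\end{equation}
In particular, $[\D_u,\D_v]=\D_{[u,v]}$. Put $B(u,w)=[\D_u,\D_w]-\D_{[u,w]}$.
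Since $V$ is abelian and $\ker P$ is a subalgebra,
\[
B(u,w)_0=P[u,Pw]+P[Pu,w]-P[u,w]=-P[u-Pu,\,w-Pw]=0.
\]
The Jacobi identity gives
\[
[B(u,w),\D_v]=B(u,[w,v])-(-1)^{|u||w|}B(w,[u,v]).
\]
By \eqref{eq:rec}, if $B(u,w)_n=0$ for all $u,w$, then $B(u,w)_{n+1}=0$ for all
$u,w$.
\end{proof}

A \defn{tubular neighbourhood} $\psi$ identifies a neighbourhood of the zero
section of $\nu$ with a neighbourhood of $N$ in $M$, and induces the identity on
$N$ and on $\nu$. Let $\sigma_\psi\in\hh$ be the Taylor expansion of
$\psi^*\sigma$, and $Q_\psi=\D_{\sigma_\psi}$. Then $Q_\psi^2=0$ by Lemma
\ref{lem:hom}, and $(Q_\psi)_0=0$ because $N$ is coisotropic. The brackets of the
\defn{homotopy Poisson algebra} are
\begin{equation}\label{eq:lambda}
\lambda_n^\psi(v_1,\dots,v_n)=(-1)^{1+\sum_i(n-i)|v_i|}\,(Q_\psi)_n(v_1,\dots,v_n),
\end{equation}
with degrees taken in $V$. An \defn{$L_\infty$-isomorphism} is an isomorphism of
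symmetric coalgebras which intertwines the given coderivations.

\subsection{Changes of tubular neighbourhood}\label{sec:change}

Let $\Ic$ be the ideal of $N$ in the algebra of formal functions. A \defn{formal
change of tubular neighbourhood} $\varphi$ is given by an automorphism $\varphi^*$
of this algebra which preserves $\Ic$ and is the identity modulo $\Ic$ and on
$\Ic/\Ic^2$. Let $\X_{\ge1}$ consist of the formal vector fields
$Z=Z^\mu\partial_{x^\mu}+Z^i\partial_{y^i}$ with $Z^\mu\in\Ic$ and $Z^i\in\Ic^2$.

We use the usual correspondence, given by $\exp$ and $\log$, between
(co)derivations which strictly shift a filtration and automorphisms which are the
identity on the associated graded space. For the $\Ic$-adic filtration, it says
that $\varphi^*=e^Z$ for a unique $Z\in\X_{\ge1}$; on $\hh$, we then have
$\varphi^*=e^{\ad_Z}$. For the filtration of $S(V)$ by length, it says that the
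coalgebra morphisms $F$ with $F_1=\id$ are the exponentials of the degree-zero
coderivations $\delta$ with $\delta_0=\delta_1=0$.

\begin{lemma}\label{lem:taylor}
The map $u\mapsto\D_u$ is injective. It sends $\X_{\ge1}$ onto the space of
degree-zero coderivations $\delta$ with $\delta_0=\delta_1=0$ whose coefficients
are multiderivations.
\end{lemma}

\begin{proof}
Multiderivations are local, so we may evaluate them on the generators $x^\mu$ and
$e_i$ of a chart, and these values determine them. By \eqref{eq:signs}, the values
of $\D_u$ on generators give all $y$-derivatives at $y=0$ of all coefficients of
$u$. This proves injectivity. For a vector field $Z$, they read
\begin{align*}
(\D_Z)_n(e_{i_1},\dots,e_{i_n})
 &=(-1)^n\,\partial_{y^{i_1}}\cdots\partial_{y^{i_n}}Z^j(x,0)\,e_j,\\
(\D_Z)_{n+1}(e_{i_1},\dots,e_{i_n},x^\mu)
 &=(-1)^n\,\partial_{y^{i_1}}\cdots\partial_{y^{i_n}}Z^\mu(x,0).
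\end{align*}
Hence $(\D_Z)_0=(\D_Z)_1=0$ exactly when $Z\in\X_{\ge1}$. Now let $\delta$ be as
in the statement. Its values on tuples containing two of the $x^\mu$ have degree
at most $-2$, so they vanish. Its other values on generators are symmetric in the
indices $i_k$, so the two formulas determine a local $Z\in\X_{\ge1}$ with
$\D_Z=\delta$. The local solutions glue by injectivity.
\end{proof}

For $\varphi^*=e^Z$, put $\Phi(\varphi)=e^{\D_Z}$, a coalgebra automorphism with
identity linear part. Lemma \ref{lem:hom} gives
\begin{equation}\label{eq:conj}
\Phi(\varphi)\,\D_u\,\Phi(\varphi)^{-1}
=\sum_{k\ge0}\frac1{k!}\,\D_{\ad_Z^ku}=\D_{\varphi^*u}.
\end{equation}
The sum is finite in each arity, because $(\D_w)_n$ depends only on the $n$-jet of
$w$ along $N$, and $\ad_Z^ku\to0$ in the $\Ic$-adic topology. So if
$\varphi^*\sigma_\psi=\sigma_{\psi'}$, then $\Phi(\varphi)$ is an
$L_\infty$-isomorphism $(\fa,\lambda^\psi)\to(\fa,\lambda^{\psi'})$. These are, by
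definition, the isomorphisms \defn{induced by a change of tubular neighbourhood}
\cite[\S2.3]{AM}; compare \cite{CS}. One always exists, since we may take for
$\varphi$ the expansion of $\psi^{-1}\circ\psi'$. In particular, $\lambda_1^\psi$
is independent of $\psi$.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:1}}]
By Lemma \ref{lem:taylor}, the two conditions on $F$ hold if and only if
$F=\Phi(\varphi)$ for a formal change $\varphi$, which is then unique. In that
case, \eqref{eq:conj} gives
$\D_{\varphi^*\sigma_\psi}=FQ_\psi F^{-1}=\D_{\sigma_{\psi'}}$, and so
$\varphi^*\sigma_\psi=\sigma_{\psi'}$ by injectivity.
\end{proof}

\section{Divided differences on the symplectic groupoid}\label{sec:gpd}

In this section, we construct the functions $b_h$ on a source-connected symplectic
groupoid $(\G,\Omega)$ integrating a Radko surface.

We compose $g$ and $k$ as $gk$ when $\sss(g)=\ttt(k)$, and write
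$\sigma(\xi)=\sigma(\xi,\cdot)$. We need three general facts; see
\cite{Mac,BCWZ}.
\begin{enumerate}
\item[(G1)] The orbits of a source-connected symplectic groupoid are the
symplectic leaves of its base.
\item[(G2)] A $1$-form $\xi$ on the base defines a right-invariant vector field
$\xi^R$ by $\iota_{\xi^R}\Omega=\ttt^*\xi$. It satisfies
$d\ttt(\xi^R)=\sigma(\xi)$, and $\xi\mapsto\xi^R_g$ is an isomorphism
$T^*_{\ttt(g)}\Sigma\to\ker d\sss_g$. Along the units, this is the identification
of the Lie algebroid with $T^*\Sigma$.
\item[(G3)] In any Lie groupoid, the components of the source fibres which contain
the units form an open subgroupoid, the \defn{source-connected part}.
\end{enumerate}
Each $p\in D$ is a leaf, so by (G1) the isotropy group $\G_p$ is the whole source
fibre $\sss^{-1}(p)$, and is connected.

\begin{lemma}\label{lem:b}
For each $h\in C^\infty(\Sigma)$, there is a unique $b_h\in C^\infty(\G)$ with
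\begin{equation}\label{eq:b}
\ttt^*h=\sss^*h+b_h\,\sss^*f .
\end{equation}
With $a=1+b_f$, so that $\ttt^*f=a\,\sss^*f$, the following hold.
\begin{enumerate}
\item The function $a$ is positive, and $(a,b_h)\colon\G\to\Aff$ is a morphism of
groupoids.
\item For every $1$-form $\xi$, one has $\xi^R(b_h)=a\;\ttt^*\big(\sigma_0(\xi,dh)\big)$.
\item If $p\in D$ and $dh\wedge df\neq0$ at $p$, then $(a,b_h)\colon\G_p\to\Aff$
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sss$ is a submersion, $\sss^*f$ vanishes transversely along
$\sss^{-1}(D)$. The arrows in this hypersurface are loops, so $\ttt^*h-\sss^*h$
vanishes on it, and Hadamard's lemma provides $b_h$. Below, we may cancel
$\sss^*f$ from identities between smooth functions, since it is nonzero on a dense
set of units, of arrows, and of composable pairs.

(1) For composable $g,k$, add \eqref{eq:b} at $g$ and at $k$, and use
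$f(\sss(g))=a(k)f(\sss(k))$. This yields
\[
b_h(gk)=b_h(k)+a(k)\,b_h(g).
\]
Taking $h=f$ gives $a(gk)=a(g)a(k)$. On units, $b_h=0$ and $a=1$. So $a$ has no
zeros, and it is positive because the source fibres are connected.

(2) Applying $\xi^R$ to \eqref{eq:b} gives
$\xi^R(b_h)\,\sss^*f=\ttt^*\big(f\,\sigma_0(\xi,dh)\big)
=a\,\sss^*f\;\ttt^*\big(\sigma_0(\xi,dh)\big)$.

(3) By (2), the differential at the unit is
$\xi\mapsto\big(\sigma_0(\xi,df),\sigma_0(\xi,dh)\big)$, which is invertible. The
homomorphism is therefore a covering. As $\G_p$ is connected and $\Aff$ is simply
connected, it is an isomorphism.
\end{proof}

The connected one-dimensional subgroups of $\Aff$ are the translation subgroup and
the groups
\[
\{(a,(a-1)c):a>0\}=(1,c)\,\{b=0\}\,(1,c)^{-1},\qquad c\in\R,
\]
since their Lie algebras exhaust the lines in that of $\Aff$. The translation
subgroup is the commutator subgroup, so the two types do not depend on how $\G_p$
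is identified with $\Aff$.

\section{Lagrangian subgroupoids of curves}\label{sec:lag}

In this section, we obtain the subgroupoid of a curve $N$ as a regular level set.
The normal bundle of $N$ is trivial, because $\Sigma$ is oriented. So there is a
\defn{defining function} $y\in C^\infty(\Sigma)$: on some open neighbourhood $U$
of $N$, we have $dy\neq0$ and $N=U\cap y^{-1}(0)$.

\begin{proposition}\label{prop:lambda}
The set
\[
\Lambda=\{g\in\G:\ \sss(g)\in N,\ \ttt(g)\in U,\ b_y(g)=0\}
\]
is an embedded Lagrangian Lie subgroupoid over $N$, with Lie algebroid $TN^\circ$.
\end{proposition}

\begin{proof}
For $g\in\Lambda$, equation \eqref{eq:b} gives $y(\ttt(g))=0$, so $\ttt(g)\in N$.
Thus $\Lambda$ consists of the arrows with both ends in $N$ which the morphism
$(a,b_y)$ sends into the subgroup $\{b=0\}$. It is therefore a subgroupoid over
$N$.

By Lemma \ref{lem:b}(2) and (G2), on $\ttt^{-1}(U)$ the restriction of $db_y$ to
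$\ker d\sss$ is nonzero, with kernel spanned by $Y=(dy)^R$. Hence
\[
(\sss,b_y)\colon\ttt^{-1}(U)\longrightarrow\Sigma\times\R
\]
is a submersion, and $\Lambda$ is the preimage of $N\times\{0\}$. It follows that
$\Lambda$ is an embedded surface, that $\sss\colon\Lambda\to N$ is a submersion,
and that $Y$ spans the tangent lines to its fibres. So $\Lambda$ is a Lie
subgroupoid with Lie algebroid $\R\,dy|_N=TN^\circ$.

Finally, $\iota_Y\Omega=d(\ttt^*y)$ pulls back to zero on $\Lambda$. Thus the
restriction of $\Omega$ to the surface $\Lambda$ has the nowhere vanishing field
$Y$ in its kernel, and so it is zero.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:2}}]
Let $\Lc$ be the source-connected part of $\Lambda$. By (G3), it is open in
$\Lambda$, so it is embedded and Lagrangian, with Lie algebroid $TN^\circ$. For
$p\in N\cap D$, the group $\Lc_p$ is a source fibre of $\Lc$, hence the connected
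subgroup of $\G_p$ with Lie algebra $\R\,dy_p$. By Lemma \ref{lem:b}(2), it equals
the translation subgroup $\{a=1\}$ exactly when $\sigma_0(dy,df)=0$ at $p$, that
is, when $T_pN=T_pD$. Otherwise it is a dilation subgroup.
\end{proof}

\begin{remark}
The source fibres of $\Lc$ are the integral curves of $Y$ through the units. So
$\Lc$ is the only source-connected subgroupoid integrating $TN^\circ$, and it
agrees with that of \cite{AM} in the cases treated there. Its orbits are those of
the vector field $\sigma(dy)|_N$, namely the components of $N\setminus D$ and the
points of $N\cap D$.
\end{remark}

\section{Homotopy fibre products of Lagrangian subgroupoids}\label{sec:clean}

In this section, we prove Theorem \ref{thm:3}. Let $y_1,y_2$ be defining functions
of $N_1,N_2$. The objects of $\Lc_1\times^h_\G\Lc_2$ are the triples
$(\sss(g),g,\ttt(g))$ with $g$ in
\[
\Hc^0=\sss^{-1}(N_1)\cap\ttt^{-1}(N_2)\subset\G .
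\]
The homotopy fibre product is \defn{clean} \cite{May} if $\Hc^0$ is an embedded
submanifold, with components possibly of different dimensions, whose tangent space
at each $g$ is
\[
T_g^{\exp}=\ker d(\sss^*y_1)_g\cap\ker d(\ttt^*y_2)_g .
\]
Call $g\in\Hc^0$ \defn{regular} if these two covectors are independent. Near a
regular arrow, $\Hc^0$ is a surface with the expected tangent spaces, by the
implicit function theorem. At any other arrow $\dim T_g^{\exp}=3$, since both
covectors are nonzero.

\begin{lemma}\label{lem:regular}
Every $g\in\Hc^0$ with $\sss(g)\notin D$ is regular. For $p\in N_1\cap N_2\cap D$,
all arrows in $\G_p$ are regular if and only if exactly one of the curves is
tangent to $D$ at $p$.
\end{lemma}

\begin{proof}
If $\sss(g)\notin D$, then $\sigma$ is nondegenerate at $\ttt(g)$. By (G2),
$d(\ttt^*y_2)$ is then nonzero on $\ker d\sss_g$, where $d(\sss^*y_1)$ vanishes.
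So $g$ is regular.

For $g\in\G_p$, differentiating \eqref{eq:b} gives
$d(\ttt^*y_2)_g=\sss^*\big(dy_2+b_{y_2}(g)\,df\big)$. So $g$ fails to be regular
exactly when
\begin{equation}\label{eq:linear}
dy_1\wedge dy_2+b_{y_2}(g)\;dy_1\wedge df=0\quad\text{at }p.
\end{equation}
If $N_1$ is tangent to $D$ at $p$, the second term vanishes, and
\eqref{eq:linear} says that $N_2$ is tangent too. The case where $N_2$ is tangent
follows by inverting arrows. If neither is tangent, then $dy_1\wedge df\neq0$, and
$b_{y_2}$ takes every real value on $\G_p$ by Lemma \ref{lem:b}(3). Hence
\eqref{eq:linear} has a solution $g$.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:3}}]
Suppose that each $p\in N_1\cap N_2\cap D$ satisfies (1) or (2). By Lemma
\ref{lem:regular}, an arrow $g\in\Hc^0$ which is not regular lies over a component
$D_j$ of $D$ contained in both curves. Near $D_j$, both curves coincide with
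$D_j$. So near $g$, the set $\Hc^0$ is the $3$-manifold $\sss^{-1}(D_j)$, whose
tangent space lies in $T_g^{\exp}$ and has the same dimension. This proves
cleanness.

Conversely, assume cleanness, and let $A$ be the set of $p\in N_1\cap N_2\cap D$
at which (2) fails. For $p\in A$, Lemma \ref{lem:regular} provides $g\in\G_p$
which is not regular, so $g$ has a three-dimensional neighbourhood $O$ in $\Hc^0$.
Outside $\sss^{-1}(D)$, the same lemma shows that $\Hc^0$ is a surface. Hence $O$
lies in the $3$-manifold $\sss^{-1}(D)$, and is open in it. Since $O$ consists of
loops, $\sss(O)$ is an open neighbourhood of $p$ in $D$ contained in
$N_1\cap N_2$. Both curves are tangent to $D$ along $\sss(O)$. Thus $A$ is open in
$D$, and it equals the closed set of points at which both curves are tangent to
$D$. It is therefore a union of components of $D$, so (1) holds on $A$.
\end{proof}

\section{The homotopy Poisson algebra of a curve}\label{sec:curve}

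In this section, $N$ is a connected curve with $N\cap D$ finite. We compute its
brackets, linearize them in two ways, and deduce Theorem \ref{thm:4}.

\subsection{The brackets}

Fix a coordinate $x\in\R/\Z$ on $N$ and a frame $e$ of $\nu$. Then $V$ is the sum
of $V^{-1}=C^\infty(N)$ and $V^0=C^\infty(N)\,e$. A tubular neighbourhood $\psi$
gives coordinates $(x,y)$ near $N$, in which
\[
\sigma=\upsilon(x,y)\,\partial_x\wedge\partial_y,\qquad
\upsilon_0(x)=\upsilon(x,0).
\]
The function $\upsilon$ is a nowhere vanishing multiple of $f$. So the zeros of
$\upsilon_0$ are the contacts $p$, and their orders are the $m_p$.

Write $Q=Q_\psi$. For $h\in C^\infty(N)$, equation \eqref{eq:signs} gives
\begin{equation}\label{eq:ham}
[\sigma_\psi,h]=-\upsilon\,h'\,\partial_y ,
\end{equation}
with $\upsilon$ expanded in powers of $y$. This field kills functions of $x$, so
$Q_n$ vanishes when two of its arguments are functions. It also vanishes when none
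is a function, because $V^1=0$. By \eqref{eq:signs} and \eqref{eq:lambda}, the
remaining brackets are
\begin{equation}\label{eq:brackets}
\lambda^\psi_n(h,g_1e,\dots,g_{n-1}e)
=\partial_y^{\,n-1}\upsilon(x,0)\;h'\,g_1\cdots g_{n-1}\,e .
\end{equation}
In particular, $\lambda_1(h)=\upsilon_0h'e$, and $\ker\lambda_1$ in $C^\infty(N)$
consists of the constants.

\subsection{$L_\infty$-classification}

Let $\Qlin$ be the coderivation whose only Taylor coefficient is $Q_1$. It encodes
the algebra $(\fa,\lambda_1)$.

\begin{proposition}\label{prop:lin}
There is a coalgebra automorphism $\Psi$ of $S(V)$ with $\Psi_1=\id$ and
$\Psi\,\Qlin=Q\,\Psi$.
\end{proposition}

\begin{proof}
For $h\in C^\infty(N)$, let $T_h=[Q,\D_h]=\D_{[\sigma_\psi,h]}$. The vector fields
\eqref{eq:ham} commute with one another and with functions of $x$. So, by Lemma
\ref{lem:hom}, the coderivations $T_h$ and $\D_k$, for $h,k\in C^\infty(N)$, all
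commute in the graded sense. Moreover, $T_h(1)=Q_1h$, and $T_h$ depends only on
$Q_1h$, since it vanishes for constant $h$.

Choose a complement $E$ of $\im Q_1$ in $V^0$. Then
$S(V)=S(V^{-1})\otimes S(\im Q_1)\otimes S(E)$, and we may define
\[
\Psi\big(k_1\cdots k_r\cdot Q_1h_1\cdots Q_1h_l\cdot w\big)
=\D_{k_1}\cdots\D_{k_r}\,T_{h_1}\cdots T_{h_l}(w),\qquad w\in S(E).
\]
This map is the identity on $V$ and on the subcoalgebra $S(E)$, and satisfies
\begin{equation}\label{eq:inter}
\Psi\,\D_h=\D_h\,\Psi,\qquad \Psi\,\D_{Q_1h}=T_h\,\Psi .
\end{equation}
The operators $\D_h$ and $\D_{Q_1h}$ generate $S(V)$ from $S(E)$, and
\eqref{eq:inter} intertwines them with coderivations. So compatibility with the
coproduct and the counit propagates from $S(E)$ to $S(V)$. Thus $\Psi$ is a
coalgebra morphism, invertible because $\Psi_1=\id$.

Both $Q$ and $\Qlin$ vanish on $S(E)$, and
\[
[\Qlin,\D_h]=\D_{Q_1h},\qquad [\Qlin,\D_{Q_1h}]=0,\qquad
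[Q,\D_h]=T_h,\qquad [Q,T_h]=0,
\]
the last because $Q^2=0$. By \eqref{eq:inter}, the identity $\Psi\Qlin=Q\Psi$
propagates from $S(E)$ in the same way.
\end{proof}

\begin{lemma}\label{lem:coker}
The cokernel of $\lambda_1\colon C^\infty(N)\to C^\infty(N)\,e$ has dimension
$1+\sum_pm_p$ if this is finite, and dimension $2^{\aleph_0}$ otherwise.
\end{lemma}

\begin{proof}
The map is $d/dx$, whose cokernel is a line, followed by multiplication by
$\upsilon_0$, which is injective. So the dimension is one more than the
codimension of the ideal $(\upsilon_0)$. If all $m_p$ are finite, Taylor's formula
identifies this ideal with the functions vanishing to order at least $m_p$ at each
$p$, and its codimension is $\sum_pm_p$. If $m_p=\infty$, its elements are flat at
$p$. Functions equal to $\exp(cx)$ near $p$, for $c\in\R$, have linearly
independent Taylor series, so the codimension is at least $2^{\aleph_0}$. This is
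also the cardinality of $C^\infty(N)$.
\end{proof}

\subsection{A normal form and induced isomorphisms}

Recall from \cite{AM} that an isomorphism $(\fa,\lambda^\psi)\to(\fa,\lambda_1)$
is called induced if $\Qlin=Q_{\psi'}$ for some tubular neighbourhood $\psi'$, and
it is induced by a change from $\psi$ to $\psi'$. By \S\ref{sec:change}, such an
isomorphism exists exactly when some $\psi'$ has $\lambda_n^{\psi'}=0$ for all
$n\ge2$.

\begin{proposition}\label{prop:normal}
If all contacts are transverse, then $N$ has a tubular neighbourhood in which
$\upsilon$ does not depend on the fibre coordinate.
\end{proposition}

\begin{proof}
Choose a vector field near $N$ which represents $e$ along $N$ and is tangent to
$D$. It exists near a contact, where $N$ and $D$ are the axes of a chart, and
hence globally by a partition of unity. Its flow defines a tubular neighbourhood
whose fibres over the contacts lie in $D$. In the resulting coordinates,
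$\upsilon(x,y)=0$ whenever $\upsilon_0(x)=0$. The zeros of $\upsilon_0$ are
simple, so Hadamard's lemma gives $\upsilon=\upsilon_0(x)\,w(x,y)$, with $w$
smooth and $w(x,0)=1$. For small $|y|$, set
\[
\tilde y=\int_0^y\frac{d\eta}{w(x,\eta)}=y+O(y^2).
\]
Then $(x,\tilde y)$ are the coordinates of another tubular neighbourhood, and
$\sigma(dx,d\tilde y)=\upsilon/w=\upsilon_0(x)$.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:4}}]
(1) The map $\Psi^{-1}$ of Proposition \ref{prop:lin} is an
$L_\infty$-isomorphism $(\fa,\lambda^\psi)\to(\fa,\lambda_1)$. Conversely, the
linear part of any $L_\infty$-isomorphism is an isomorphism of complexes. So two
of these algebras are $L_\infty$-isomorphic exactly when their complexes are
isomorphic. A linear map is classified up to isomorphism by the dimensions of its
kernel, image and cokernel. For $\lambda_1$, the kernel is $\R$ and the image is
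isomorphic to $C^\infty(\R/\Z)/\R$, whatever the curve. Lemma \ref{lem:coker} now
gives the classification.

(2) By \eqref{eq:brackets}, $\lambda_2^\psi(h,v)=X(h)\,v$ with
$X=\partial_y\upsilon(x,0)\,\partial_x$. The modular vector field is the
derivation $k\mapsto\operatorname{div}\sigma(dk)$. Changing the volume form adds a
Hamiltonian vector field, which vanishes on $D$. We may therefore use
$dx\wedge dy$, which gives
\[
\Xv=(\partial_y\upsilon)\,\partial_x-(\partial_x\upsilon)\,\partial_y .
\]
At a tangential contact $p$, we have $\partial_x\upsilon(p)=0$, so
$X(p)=\Xv(p)$. This vector is nonzero because $d\upsilon_p\neq0$. Hence, if there
is a tangential contact, the binary bracket is nonzero for every tubular
neighbourhood, and no isomorphism onto $(\fa,\lambda_1)$ is induced. If there is
none, then Proposition \ref{prop:normal} and \eqref{eq:brackets} give a tubular
neighbourhood with no brackets of arity at least two, and so an induced
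isomorphism.
\end{proof}

\end{document}
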